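\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Cat}{\mathrm{Cat}}
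\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\unit}{\mathbf{1}}

\title{Relative dualizability via mates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stewart proved that a $k$-morphism with ambiently $n$-dualizable source and target is itself ambiently $n$-dualizable as soon as it satisfies a one-sided iterated adjunctibility condition. This criterion underlies his comparison of the cobordism hypothesis for defects with oplax natural transformations. We give a short proof of the criterion, for all $n$ and $k$ and every choice of sides.

The proof uses the same fact in each dimension: passing to mates exchanges left and right adjoints. It needs no Serre automorphisms, interchange lemmas, towers of adjunctions or folding, and it recovers Ara\'ujo's criterion for $n$-dualizable objects along the way.
\end{abstract}

\tableofcontents

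\section{Introduction}

According to the cobordism hypothesis \cite{BD95,L09}, a fully local framed field theory of dimension $n$ is determined by an $n$-dualizable object of its target $\Cc$. Its extension to defects attaches a $k$-morphism of $\Cc$ to each defect of codimension $k$. The morphisms that occur are those lying in a symmetric monoidal $(\infty,n)$-subcategory with duals for all objects and both adjoints for all morphisms of dimension less than $n$. Following Stewart \cite{Ste26}, we call them \emph{ambiently $n$-dualizable}.

The oplax natural transformations of Johnson-Freyd--Scheimbauer \cite{JFS17} lead to a condition that looks weaker. A morphism is \emph{$m$-times right-adjunctible} if it has a right adjoint, the unit and counit have right adjoints, and so on for $m$ stages. More generally, one may prescribe a side at each stage by a word $w$ in the letters $L$ and $R$, and speak of \emph{$w$-adjunctible} morphisms \cite{SS25}. The purpose of this paper is to give a simpler proof of the main dualizability theorem of \cite{Ste26}.

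\begin{introtheorem}[Stewart]\label{thm:A}
Let $\Cc$ be a symmetric monoidal $(\infty,N)$-category, let $1\leq k\leq n$, and let $w$ be any word of length $n-k$ in $L$ and $R$. For a $k$-morphism $f$ of $\Cc$ with ambiently $n$-dualizable source and target, the following are equivalent:
\begin{enumerate}
\item $f$ is ambiently $n$-dualizable.
\item $f$ is $w$-adjunctible.
\end{enumerate}
In particular, (1) is equivalent to $(n-k)$-times right-adjunctibility and to $(n-k)$-times left-adjunctibility.
\end{introtheorem}

\paragraph{The argument.} Suppose that the source and target of $f\colon x\to y$ have right adjoints $x'$ and $y'$. If $x$ and $y$ are objects, read this as duals. The \emph{mate} $f^*\colon y'\to x'$ is a composite of a unit, $f$ and a counit. If these three morphisms have right adjoints, then so does $f^*$. Taking mates reverses composition, so a right adjoint of $f^*$ gives a \emph{left} adjoint of $f$. The higher adjunction data are carried along unchanged in kind.

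We apply this observation to the whole subcategory $\Ee$ cut out by a one-sided condition, instead of to a single morphism. Units and counits of adjunctions in $\Ee$ are themselves morphisms of $\Ee$, so the observation applies to them too, and it can then be run in the opposite direction. Thus the side of the first adjoint does not matter. Since a right adjoint always has a left adjoint, $\Ee$ is closed under taking adjoints, which proves the theorem.

\paragraph{Relation to earlier work.} The proof in \cite[Section~2]{Ste26} begins with $1$-morphisms. It computes a left adjoint by twisting a right adjoint with Serre automorphisms \cite{L09,Pst22}, and follows the unit and counit through the computation. It then applies the Even-Odd Lemma of Scheimbauer--Stempfhuber \cite{SS25}, an argument of Ara\'ujo \cite{Ara17} that builds infinite towers of adjunctions from the Interchange Lemma, and a description of ambient dualizability by such towers \cite{BV26}. Two Folding Lemmas finally reduce $k$-morphisms to $1$-morphisms. None of these results is used here. Apart from the standard formalism of higher categories and adjunctions, our only input is the Yoneda lemma for bicategories.

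The ingredients of our proof are not new. Mates go back to Kelly--Street \cite{KS74}, and the functoriality of duals in a monoidal bicategory appears in Day--Street \cite{DS97}. That the dual of a $1$-morphism reverses adjunctions is already a step in Stewart's Left-Right Lemma, and stability of adjunctibility under composition is used in \cite{JFS17,SS25,Ste26}. Transporting adjunctibility to mates is the idea of Stewart's Folding Lemmas, and also occurs in the work of Ha\"ioun \cite{Hai23}. For bimodules, our key lemma is the familiar argument about smooth and proper algebras (Example~\ref{ex:morita}). What we add is the induction described above, which makes the remaining machinery unnecessary.

\paragraph{Consequences for defects.} Stewart uses Theorem~\ref{thm:A} to prove the following comparison, which we state precisely in Section~\ref{sec:defects}.

\begin{introtheorem}[Stewart]\label{thm:B}
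Assume the ordinary cobordism hypothesis. Then the cobordism hypothesis for defects holds if and only if defect theories are classified by systems of symmetric monoidal oplax natural transformations. This applies to prototypical defects with arbitrary tangential structures and labels, and to general singularities. The same holds for lax transformations.
\end{introtheorem}

For a domain wall, such a system consists of two bulk theories and a transformation between their truncations. We include the passage from Theorem~\ref{thm:A} to Theorem~\ref{thm:B} for completeness; it is Stewart's, and we claim no simplification of that step. The applications to $E_n$-modules in \cite[Section~4]{Ste26} combine the statement of Theorem~\ref{thm:A} with results of \cite{SSS26}, and we do not repeat them.

\paragraph{Outline of the paper.} Section~\ref{sec:dualizability} contains the complete proof of Theorem~\ref{thm:A}, which does not assume any form of the cobordism hypothesis. Section~\ref{sec:defects} deduces Theorem~\ref{thm:B}.

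\section{Dualizability of defects}\label{sec:dualizability}

We fix conventions in Section~\ref{sec:conventions}. Sections~\ref{sec:one-sided} and~\ref{sec:mates} treat the behavior of one-sided adjunctibility under composition and under mates. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}.

\subsection{Duals and adjoints}\label{sec:conventions}

A \emph{cell} of an $(\infty,N)$-category $\Kk$ is an object or a morphism of any dimension; cells above dimension $N$ are invertible. We write $\Kk(a,b)$ for the higher category of morphisms from $a$ to $b$. The homotopy category $h_1\Kk$ and homotopy bicategory $h_2\Kk$ are formed after discarding the non-invertible cells of higher dimension, so that $(h_2\Kk)(a,b)=h_1(\Kk(a,b))$. The construction $h_2$ preserves products and takes functors to pseudofunctors.

A $k$-morphism is a $1$-morphism of an iterated hom-category, and an \emph{adjunction} $f\dashv g$ of $k$-morphisms means an adjunction in the homotopy bicategory of that hom-category. Its unit $\Id\to gf$ and counit $fg\to\Id$ are $(k+1)$-morphisms. If $\Cc$ is symmetric monoidal, we regard its objects as the $1$-morphisms of the delooping $B\Cc$. An adjoint of an object is then a dual, with coevaluation and evaluation as unit and counit, and $\otimes$ is one of the compositions of $B\Cc$.

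Suppose that a collection of cells of $\Cc$ is invariant under equivalence, is closed under sources, targets and all compositions, and contains every invertible morphism between two of its members. Then it spans a subcategory.\footnote{For complete Segal $\Theta_N$-spaces, take the components consisting of pasting diagrams all of whose cells lie in the collection. Closure under composition gives the Segal condition, and the condition on invertible morphisms gives completeness.} This subcategory is symmetric monoidal if it contains $\unit$ and is closed under $\otimes$. An adjunction of $\Cc$ is an adjunction of the subcategory as soon as the two adjoints, the unit and the counit belong to it, because the triangle identities are witnessed by invertible cells.

\begin{definition}
A symmetric monoidal higher category \emph{has $n$-duals} if each of its cells of dimension less than $n$, including each object, has a left and a right adjoint. A cell of $\Cc$ is \emph{ambiently $n$-dualizable} if it lies in a symmetric monoidal $(\infty,n)$-subcategory that has $n$-duals. For objects we say simply \emph{$n$-dualizable}.
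\end{definition}

\subsection{One-sided adjunctibility}\label{sec:one-sided}

By a \emph{word} we mean a finite word in $L$ and $R$. Words are the dexterity functions of \cite{SS25}.

\begin{definition}
Every morphism is $w$-adjunctible when $w$ is the empty word. Recursively, a \emph{$w$-adjunction} is an adjunction whose unit and counit are $w$-adjunctible, and a morphism $f$ is
\begin{itemize}
\item \emph{$Rw$-adjunctible} if there is a $w$-adjunction $f\dashv g$;
\item \emph{$Lw$-adjunctible} if there is a $w$-adjunction $g\dashv f$.
\end{itemize}
\end{definition}

Thus $m$-times right-adjunctible means $R^m$-adjunctible. Note that a single $w$-adjunction $f\dashv g$ shows both that $f$ is $Rw$-adjunctible and that $g$ is $Lw$-adjunctible.

\begin{lemma}[Closure Lemma]\label{lem:closure}
The following hold for every word $w$ and every $k\geq 1$.
\begin{enumerate}
\item Invertible $k$-morphisms are $w$-adjunctible, and $w$-adjunctibility is invariant under equivalence.
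\item If $F\colon\Dd_1\times\Dd_2\to\Dd$ is a functor and $f_i$ is a $w$-adjunctible $k$-morphism of $\Dd_i$ for $i=1,2$, then $F(f_1,f_2)$ is $w$-adjunctible. In particular, functors of one variable preserve $w$-adjunctibility.
\item A composite of two $w$-adjunctible $k$-morphisms along a cell of any dimension $j<k$ is $w$-adjunctible. In particular, whiskering preserves $w$-adjunctibility.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the length of the word, for all $k$ and all categories at once. The empty word is trivial. Assume the lemma for $w$.

An invertible morphism belongs, on either side, to an adjunction with invertible unit and counit. Transporting an adjunction along an equivalence composes its unit and counit with invertible morphisms. Given $w$-adjunctions $f_i\dashv g_i$ with units $u_i$ and counits $v_i$, we have, in the situations of (2) and (3) respectively, the adjunctions
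\begin{alignat*}{3}
F(f_1,f_2)&\dashv F(g_1,g_2), &\qquad&\text{unit } F(u_1,u_2), &\qquad&\text{counit } F(v_1,v_2),\\
f_2f_1&\dashv g_1g_2, &&\text{unit } (g_1u_2f_1)\circ u_1, &&\text{counit } v_2\circ(f_2v_1g_2),
\end{alignat*}
where invertible structure morphisms are suppressed. By the inductive hypothesis, all these constructions yield $w$-adjunctions. This proves (1), (2) and the case $j=k-1$ of (3), for both $Rw$ and $Lw$. For $j<k-1$, composition is a functor of two variables between iterated hom-categories, so (3) follows from (2).
\end{proof}

The units and counits of two right adjoints, or two left adjoints, of the same morphism differ by composition with invertible morphisms. So the lemma also shows that the definition does not depend on the adjunctions chosen.

\subsection{Mates}\label{sec:mates}

Let $\Kk$ be an $(\infty,N)$-category with objects $a,b$, and put $\Aa=\Kk(a,b)$ and $\Bb=\Kk(b,a)$. Juxtaposition denotes composition of $1$-morphisms of $\Kk$ and whiskering, and $\circ$ denotes composition of $2$-morphisms. Let $x,y\in\Aa$, and suppose that for each $s\in\{x,y\}$ we are given an adjunction $s\dashv s'$, with unit $\eta_s\colon\Id_a\to s's$ and counit $\varepsilon_s\colon ss'\to\Id_b$. The \emph{mate} of a $2$-morphism $f\colon x\to y$ is
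\begin{equation}\label{eq:mate}
f^*\colon\quad y'\xrightarrow{\ \eta_x y'\ }x'xy'\xrightarrow{\ x'fy'\ }x'yy'\xrightarrow{\ x'\varepsilon_y\ }x'.
\end{equation}

We need to know that mates reverse composition coherently enough to transport adjunctions. This follows from the Yoneda lemma for a bicategory $\sA$ \cite[Chapter~8]{JY21}. Write $\sA^{\op}$ for $\sA$ with only its $1$-morphisms reversed, and $[\sA^{\op},\Cat]$ for the bicategory of pseudofunctors, pseudonatural transformations and modifications. The lemma says that for each pseudofunctor $F\colon\sA^{\op}\to\Cat$, evaluation at $\Id_s$ is an equivalence from the category of transformations $\sA(-,s)\to F$ to $F(s)$. In particular, $s\mapsto\sA(-,s)$ is a biequivalence from $\sA$ onto the full sub-bicategory of pseudofunctors equivalent to representable ones.

Let $\sA=h_2\Aa$, and let $\sB$ be the full sub-bicategory of $h_2\Bb$ on $x'$ and $y'$, regarded as two distinct objects.

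\begin{lemma}\label{lem:pseudofunctor}
There are functors of higher categories $\mu\colon\Bb(r',s')\to\Aa(s,r)$, for $r,s\in\{x,y\}$, such that:
\begin{enumerate}
\item $\mu(f^*)\simeq f$ for every $f\colon x\to y$.
\item There is a pseudofunctor $M\colon\sB^{\op}\to\sA$ with $M(s')=s$ whose action on hom-categories is naturally isomorphic to $h_1\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\Aa$ and $t\in\Bb$, let $P(z,t)$ be the higher category of morphisms $zt\to\Id_b$ in $\Kk(b,b)$. The adjunction $s\dashv s'$ gives the usual transposition equivalences
\begin{alignat*}{3}
\lambda&\colon\Aa(z,s)\to P(z,s'), &\qquad \lambda(h)&=\varepsilon_s\circ(hs'), &\qquad \lambda^{-1}(\varphi)&=(\varphi s)\circ(z\eta_s),\\
\rho&\colon\Bb(t,s')\to P(s,t), & \rho(p)&=\varepsilon_s\circ(sp), & \rho^{-1}(\psi)&=(s'\psi)\circ(\eta_s t).
\end{alignat*}
The displayed functors are mutually inverse by functoriality of composition and the triangle identities. Define $\mu$ as the composite
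\[
\Bb(r',s')\xrightarrow{\ \rho\ }P(s,r')\xrightarrow{\ \lambda^{-1}\ }\Aa(s,r).
\]
Formula \eqref{eq:mate} says that $f^*\simeq\rho^{-1}\lambda(f)$, which gives (1).

The assignment $(z,t)\mapsto h_1P(z,t)$ is a pseudofunctor $\sA^{\op}\times\sB^{\op}\to\Cat$, since it is composition in $\Kk$ followed by the pseudofunctor on $h_2\Kk(b,b)$ represented by $\Id_b$. Regard it as a pseudofunctor
\[
Q\colon\sB^{\op}\to[\sA^{\op},\Cat],\qquad Q(t)=h_1P(-,t).
\]
The functors $h_1\lambda$ are the components of the transformation $\sA(-,s)\to Q(s')$ classified by $\varepsilon_s$. They are equivalences, so $Q(s')$ is represented by $s$. By the Yoneda lemma, $Q$ lifts to a pseudofunctor $M\colon\sB^{\op}\to\sA$ with $M(s')=s$. For $p\colon r'\to s'$, the morphism $M(p)$ is the image of $\Id_s$ under
\[
\sA(-,s)\xrightarrow{\ \lambda\ }Q(s')\xrightarrow{\ Q(p)\ }Q(r')\xrightarrow{\ \lambda^{-1}\ }\sA(-,r).
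\]
This composite sends $\Id_s\mapsto\varepsilon_s\mapsto\varepsilon_s\circ(sp)=\rho(p)\mapsto\mu(p)$, naturally in $p$. This gives (2).
\end{proof}

For $\sigma\in\{L,R\}$, let $\bar\sigma$ denote the other letter.

\begin{lemma}[Mate Lemma]\label{lem:mate}
Let $f\colon x\to y$, let $\sigma\in\{L,R\}$, and let $w$ be a word. If $\eta_x$, $f$ and $\varepsilon_y$ are $\sigma w$-adjunctible, then $f$ is $\bar\sigma w$-adjunctible.
\end{lemma}

\begin{proof}
By \eqref{eq:mate} and the Closure Lemma, $f^*$ is $\sigma w$-adjunctible. Suppose that $\sigma=R$, and choose a $w$-adjunction $f^*\dashv g$ with unit $u$ and counit $v$. In $\sB^{\op}$ the same $u$ and $v$ are the unit and counit of an adjunction $g\dashv f^*$. Applying $M$ gives an adjunction
\[
\mu(g)\dashv\mu(f^*)\simeq f,
\]
whose unit and counit are $\mu(u)$ and $\mu(v)$ composed with invertible morphisms. Since $\mu$ is a functor of higher categories, the Closure Lemma shows that this is a $w$-adjunction. Hence $f$ is $Lw$-adjunctible. If $\sigma=L$, the same argument turns a $w$-adjunction $g\dashv f^*$ into a $w$-adjunction $f\dashv\mu(g)$.
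\end{proof}

Every $k$-morphism of a symmetric monoidal $\Cc$ with $k\geq1$ is a $2$-morphism of $B\Cc$ or of one of its iterated hom-categories. The Mate Lemma therefore applies in every dimension $k\geq 1$.

\begin{example}\label{ex:morita}
In the Morita category of algebras, a bimodule $A\to B$ has a right adjoint when it is dualizable over $B$, and a left adjoint when it is dualizable over $A$. So $\eta_A$ has a right adjoint when $A$ is smooth, and $\varepsilon_B$ has a right adjoint when $B$ is proper. For $\sigma=R$ and $w$ empty, the Mate Lemma says that if $A$ is smooth and $B$ is proper, then a bimodule that is dualizable over $B$ is dualizable over $A$; compare \cite[Section~4.6.4]{LHA}.
\end{example}

\subsection{The criterion for ambient $n$-dualizability}\label{sec:proof}

Let $\Cc$ be a symmetric monoidal $(\infty,N)$-category and let $n\geq1$. Fix a word $d_1\cdots d_{n-1}$ and put $d_0=R$. Call a $k$-cell of $\Cc$ \emph{admissible} if it is $d_k\cdots d_{n-1}$-adjunctible; for $k\geq n$ this is no condition. Thus, for $k<n$, a $k$-cell is admissible when it has an adjoint on the side $d_k$ with admissible unit and counit.

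\begin{theorem}\label{thm:structure}
A cell of $\Cc$ of dimension at most $n$ is ambiently $n$-dualizable if and only if it and all its iterated sources and targets are admissible.
\end{theorem}

\begin{proof}
Discarding the non-invertible cells above dimension $n$ affects neither condition, so we may assume that $\Cc$ is an $(\infty,n)$-category. Let $\Ee$ be the collection of admissible cells whose iterated sources and targets are all admissible. An iterated source or target of a composite is either an iterated source or target of a factor, or a composite of such cells. So the Closure Lemma, applied to $B\Cc$, shows that $\Ee$ is a symmetric monoidal subcategory. In a subcategory with $n$-duals every cell is admissible, by downward induction on dimension, so $\Ee$ contains all such subcategories. It remains to show that $\Ee$ has $n$-duals.

We prove by induction on $k<n$ that every $k$-cell of $\Ee$ has both adjoints in $\Ee$. Observe that if $f,g\in\Ee$, then an adjunction $f\dashv g$ with admissible unit and counit lies in $\Ee$, since $fg$, $gf$ and the identities do.

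\textbf{Objects.} An object $x\in\Ee$ has an adjunction $x\dashv x'$ with admissible unit and counit. Composing these with the braiding gives an adjunction $x'\dashv x$, again with admissible unit and counit. Hence $x'\in\Ee$, and both adjunctions lie in $\Ee$.

\textbf{Inductive step.} Let $1\leq k<n$, and write $\sigma=d_k$ and $w=d_{k+1}\cdots d_{n-1}$. Consider any $k$-morphism $f\colon x\to y$ of $\Cc$ with $x,y\in\Ee$. By the inductive hypothesis, $x$ and $y$ have right adjoints in $\Ee$. In particular, $\eta_x$ and $\varepsilon_y$ are $k$-morphisms of $\Ee$, and so are $\sigma w$-adjunctible. The Mate Lemma gives
\begin{equation}\label{eq:one-way}
f\text{ is $\sigma w$-adjunctible}\quad\Longrightarrow\quad f\text{ is $\bar\sigma w$-adjunctible}.
\end{equation}
This implication holds for every $k$-morphism with source and target in $\Ee$. Applied to $\eta_x$ and $\varepsilon_y$ themselves, it shows that they are $\bar\sigma w$-adjunctible. The Mate Lemma with $\bar\sigma$ in place of $\sigma$ now gives the converse of \eqref{eq:one-way}. Therefore, for every $k$-morphism $f$ with source and target in $\Ee$,
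\begin{equation}\label{eq:two-way}
f\in\Ee\quad\Longleftrightarrow\quad f\text{ is $Lw$-adjunctible}\quad\Longleftrightarrow\quad f\text{ is $Rw$-adjunctible}.
\end{equation}

Now let $f\colon x\to y$ lie in $\Ee$. By \eqref{eq:two-way} there are $w$-adjunctions $f^L\dashv f\dashv f^R$. These same adjunctions show that $f^L$ is $Rw$-adjunctible and that $f^R$ is $Lw$-adjunctible. Both are morphisms $y\to x$, so both lie in $\Ee$ by \eqref{eq:two-way}. The units and counits are $w$-adjunctible, that is, admissible. Hence both adjunctions lie in $\Ee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $d_1\cdots d_{n-1}=R^{k-1}w$. By Theorem~\ref{thm:structure}, the source and target of $f$ and all their iterated sources and targets are admissible. By the same theorem, $f$ is then ambiently $n$-dualizable if and only if it is admissible, which for a $k$-morphism means $w$-adjunctible.
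\end{proof}

\begin{remark}
The proof exhibits $\Ee$ as the largest symmetric monoidal $(\infty,n)$-subcategory with $n$-duals, usually written $\Cc^{\nd}$, without assuming that one exists. For objects, Theorem~\ref{thm:structure} says that $x$ is $n$-dualizable if and only if it has a dual whose evaluation and coevaluation are $d_1\cdots d_{n-1}$-adjunctible. This is the criterion of Ara\'ujo \cite[Theorem~4.1.19]{Ara17}; see also \cite[Proposition~B.5]{SS25}.
\end{remark}

\section{The cobordism hypothesis for defects}\label{sec:defects}

In this section $\Cc$ is a symmetric monoidal $(\infty,n)$-category. We deduce Theorem~\ref{thm:B} as in \cite[Section~3]{Ste26}, and take the bordism categories with defects from there and from \cite[Section~4.3]{L09}.

\subsection{Dualizable objects in the arrow categories}

The oplax arrow category $\Cc^{\to}_{(k)}$ of \cite{JFS17} is a symmetric monoidal higher category whose objects are the $k$-morphisms of $\Cc$. It has symmetric monoidal source and target functors $S,T\colon\Cc^{\to}_{(k)}\to\Cc^{\to}_{(k-1)}$, where $\Cc^{\to}_{(0)}=\Cc$. We use one result about it.

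\begin{theorem}[{Johnson-Freyd--Scheimbauer \cite[Theorem~7.6]{JFS17}}]\label{thm:JFS}
For $k\geq 1$, an object $f$ of $\Cc^{\to}_{(k)}$ is $m$-dualizable if and only if $S(f)$ and $T(f)$ are $m$-dualizable in $\Cc^{\to}_{(k-1)}$ and $f$ is $R^m$-adjunctible in $\Cc$. For the lax arrow categories, the same holds with $L^m$ in place of $R^m$.
\end{theorem}

For $0\leq k\leq n$, let $D_k$ be the space of ambiently $n$-dualizable $k$-cells of $\Cc$. Let $N_k$ be the space of $(n-k)$-dualizable objects of $\Cc^{\to}_{(k)}$, where $0$-dualizability is no condition. Both are unions of components of the space of $k$-cells, and $D_0=N_0$.

\begin{proposition}\label{prop:components}
For $1\leq k\leq n$, we have $D_k=\{f\in N_k : S(f),T(f)\in D_{k-1}\}$.
\end{proposition}

\begin{proof}
A morphism on either side has source and target in $D_{k-1}$, so let $f$ be any such morphism. By induction $D_{k-1}\subset N_{k-1}$, so $S(f)$ and $T(f)$ are $(n-k)$-dualizable in $\Cc^{\to}_{(k-1)}$. By Theorem~\ref{thm:JFS}, $f\in N_k$ if and only if $f$ is $R^{n-k}$-adjunctible. By Theorem~\ref{thm:A}, this holds if and only if $f\in D_k$.
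\end{proof}

\subsection{The comparison}

We now assume the ordinary cobordism hypothesis \cite[Section~2.4]{L09}, in the following form. The space of $m$-dualizable objects of a symmetric monoidal higher category $\Dd$ carries an action of $O(m)$, natural in $\Dd$. For a rank $m$ vector bundle $\zeta\to X$ with frame bundle $\widetilde X$, evaluation on points identifies symmetric monoidal functors $\Bord_m^{(X,\zeta)}\to\Dd$ with equivariant maps from $\widetilde X$ to this space.

In particular, $O(n-k)$ acts on $N_k$. Proposition~\ref{prop:components}, applied to $\Cc^{\nd}$, shows that $D_k$ is the space of $(n-k)$-dualizable objects of $(\Cc^{\nd})^{\to}_{(k)}$. So $O(n-k)$ also acts on $D_k$, and the inclusion $D_k\subset N_k$ is equivariant.

\paragraph{Prototypical defects.} A defect datum of length $k$ has vector bundles $\zeta_i\to X_i$ of rank $n-i$ and label spaces $\Lambda_i$, for $0\leq i\leq k$. These are related by maps $q_i\colon X_i\to X_{i-1}$ with isomorphisms $q_i^*\zeta_{i-1}\cong\underline{\mathbb R}\oplus\zeta_i$, and by globular source and target maps $s,t\colon\Lambda_i\to\Lambda_{i-1}$. The map $q_i$ induces a map $\widetilde q_i$ of frame bundles and a functor $\delta_i$ of bordism categories. There are two kinds of classifying data.
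\begin{enumerate}
\item A \emph{dualizable system} consists of $O(n-i)$-equivariant maps $f_i\colon\widetilde X_i\times\Lambda_i\to D_i$, with equivariant identifications
\[
Sf_i\simeq f_{i-1}\circ(\widetilde q_i\times s),\qquad Tf_i\simeq f_{i-1}\circ(\widetilde q_i\times t).
\]
\item An \emph{oplax system} consists of families of symmetric monoidal functors $\beta_\ell\colon\Bord_{n-i}^{(X_i,\zeta_i)}\to\Cc^{\to}_{(i)}$, for $\ell\in\Lambda_i$, with identifications
\[
S\beta_\ell\simeq\beta_{s(\ell)}\circ\delta_i,\qquad T\beta_\ell\simeq\beta_{t(\ell)}\circ\delta_i.
\]
\end{enumerate}
In both cases the identifications respect the globular relations. The cobordism hypothesis for defects \cite[Theorem~4.3.11]{L09} asserts that evaluation on the standard cubes of \cite[Section~3.1]{Ste26} identifies defect theories with dualizable systems. It is usually stated one stratum at a time, which is equivalent by passing to fibers and inducting on the length. The reformulation asserts that defect theories are identified with oplax systems, in such a way that the values of the $\beta_\ell$ on points are the values of the theory on the standard cubes.

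\paragraph{General singularities.} Here one starts with a theory $Z'$ and adds a stratum of codimension $k$, with tangential structure $(X,\zeta)$ and links $E_{\widetilde x}$ for $\widetilde x\in\widetilde X$. Evaluating $Z'$ on the links gives a theory $Z'_{\mathrm{Link}}\colon\Bord^{(X,\zeta)}_{n-k}\to\Omega^{k-1}\Cc$. The cobordism hypothesis with singularities asserts that evaluation on the cones over the links identifies extensions of $Z'$ with equivariant families of morphisms $\unit\to Z'(E_{\widetilde x})$ in $D_k$. The reformulation instead uses symmetric monoidal oplax transformations $\unit\Rightarrow Z'_{\mathrm{Link}}$, with the same values on points. These are symmetric monoidal functors to $\Cc^{\to}_{(k)}$ with source $\unit$ and target $Z'_{\mathrm{Link}}$; see \cite[Section~3.4]{Ste26}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In each case it suffices to show that evaluation on points is an equivalence between the two kinds of classifying data.

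For prototypical defects, the ordinary cobordism hypothesis identifies oplax systems with systems as in (1), but with $N_i$ in place of $D_i$. In such a system $f_0$ takes values in $N_0=D_0$. If $f_{i-1}$ takes values in $D_{i-1}$, then $f_i$ takes values in $D_i$ by Proposition~\ref{prop:components}. Since $D_i\subset N_i$ is an equivariant inclusion of components, these systems are exactly the dualizable systems.

For general singularities, the ordinary cobordism hypothesis identifies the oplax transformations with equivariant families of morphisms $\unit\to Z'(E_{\widetilde x})$ in $N_k$. The bordism category on which $Z'$ is defined has $n$-duals, so the source and target of each such morphism lie in $D_{k-1}$. By Proposition~\ref{prop:components}, the family lies in $D_k$.

For lax transformations, use the word $L^{n-k}$ in the proof of Proposition~\ref{prop:components}.
\end{proof}

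\begin{thebibliography}{SSS26}

\bibitem[Ara17]{Ara17} M.~Ara\'ujo, \emph{Coherence for $3$-dualizable objects}, DPhil thesis, University of Oxford, 2017.

\bibitem[BD95]{BD95} J.~C.~Baez and J.~Dolan, \emph{Higher-dimensional algebra and topological quantum field theory}, J. Math. Phys. \textbf{36} (1995), 6073--6105.

\bibitem[BV26]{BV26} P.~Bustillo Vazquez, \emph{Fully-dualizable and invertible $\mathcal{E}_n$-algebras}, arXiv:2603.05688.

\bibitem[DS97]{DS97} B.~Day and R.~Street, \emph{Monoidal bicategories and Hopf algebroids}, Adv. Math. \textbf{129} (1997), 99--157.

\bibitem[Ha\"i23]{Hai23} B.~Ha\"ioun, \emph{Unit inclusion in a non-semisimple braided tensor category and non-compact relative TQFTs}, arXiv:2304.12167.

\bibitem[JFS17]{JFS17} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. \textbf{307} (2017), 147--223.

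\bibitem[JY21]{JY21} N.~Johnson and D.~Yau, \emph{$2$-Dimensional Categories}, Oxford University Press, 2021.

\bibitem[KS74]{KS74} G.~M.~Kelly and R.~Street, \emph{Review of the elements of $2$-categories}, in Category Seminar, Lecture Notes in Math. \textbf{420}, Springer, 1974, 75--103.

\bibitem[Lur09]{L09} J.~Lurie, \emph{On the classification of topological field theories}, in Current Developments in Mathematics 2008, International Press, 2009, 129--280.

\bibitem[Lur17]{LHA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Pst22]{Pst22} P.~Pstr\k{a}gowski, \emph{On dualizable objects in monoidal bicategories}, Theory Appl. Categ. \textbf{38} (2022); arXiv:1411.6691.

\bibitem[SSS26]{SSS26} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

\bibitem[SS25]{SS25} C.~Scheimbauer and T.~Stempfhuber, \emph{Relative field theories via relative dualizability}, Lett. Math. Phys. \textbf{115} (2025), article 65; arXiv:2312.05051.

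\bibitem[Ste26]{Ste26} W.~Stewart, \emph{Relative dualizability and the cobordism hypothesis for defects}, arXiv:2609.32723.

\end{thebibliography}

\end{document}
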